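\documentclass[aps,prl,twocolumn,10pt]{revtex4}
\usepackage{amsmath}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\qh}{\hat q}

\begin{document}

\title{Gluon radiation screens medium-induced color flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color exchange with QCD matter can attach the leading parton of a jet to a thermal parton. For one radiated gluon and low orders in opacity, this is known to produce color singlet clusters whose mass grows as the square root of the jet energy $E$. Here, we extend the color-differential calculation to any number of gluons and to all orders in opacity. At large $N_c$, the color string of the leading quark obeys a closed master equation, which we solve to double-logarithmic accuracy for a dense, uniform medium of length $L$. The fraction of quarks attached to the target, so far an input to hadronization estimates, is a Sudakov factor that we give in closed form. The cluster containing the target parton has a mass distribution that is independent of $E$ below its end point. The cluster containing the quark has the vacuum distribution up to $M^2\sim\max(\sqrt{\qh E},E/L)$, and we calculate its modification above this scale. The softening due to additional cluster decays is then confined to a finite window in $E$.
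\end{abstract}

\maketitle

A hard parton that crosses the matter formed in a heavy ion collision exchanges both momentum and color with it. The momentum exchange causes radiative energy loss~\cite{BDMPS,Z}. The color exchange changes how the partons of the jet are grouped into singlets at hadronization. Beraudo, Milhano and Wiedemann~\cite{BMW1} calculated this effect for one radiated gluon, to first order in opacity. In more than half of the medium-modified branchings, they found the leading quark of energy $E$ in a cluster with a target parton, with $M^2\simeq E\,Q_T$ and $Q_T$ a thermal energy. They estimated the softening of hadron spectra for an assumed fraction $f_t$ of such clusters, and later extended the calculation to second order in opacity~\cite{BMW2}. In the vacuum, however, cluster masses are controlled by multiple gluon emission, which leads to preconfinement~\cite{AV,BCM}. Here, we resum both multiple emission and multiple scattering. This determines $f_t$ and the mass distributions of the clusters at both ends of the leading color string.

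We use the medium model of Refs.~\cite{BMW1,BMW2}, with light-cone times and energies. An eikonal quark is produced at $t=0$ and transverse position $\bx_0=0$, and meets independent scattering centers for $0<t<L$. Each center exchanges one gluon with the projectile, and contact terms conserve probability. Let $\Gamma(\bq)\,d^2q$ be the isotropic rate at which a single quark receives momentum $\bq$. Scatterings on different centers leave the target in orthogonal states. The density matrix of the projectile therefore obeys a Lindblad equation with jump operators $\sum_i T_i^b\,e^{i\bq\cdot\bx_i}$, where $i$ runs over all its partons.

At large $N_c$, the partons form color strings. The {\it leading string} starts on the quark, passes through gluons at $\bx_1,\dots,\bx_n$, and ends on a slow antitriplet. The latter is a target parton once a scattering has occurred, and we neglect its large-angle radiation. We call the color line between consecutive partons a {\it link}, and the line leaving $\bx_n$ the {\it open end}. A link joins a triplet at $\bx_j$ to an antitriplet at $\bx_{j+1}$, so the jump operator inserts $t^b(e^{i\bq\cdot\bx_j}-e^{i\bq\cdot\bx_{j+1}})$ into it. By the Fierz identity, contraction with the color of the center cuts the link and attaches both loose ends to the center. A scattering thus acts as
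\begin{align}
B_\bq|\bx_0\dots\bx_n\rangle=\sum_{j=0}^{n}&\left(e^{i\bq\cdot\bx_j}-e^{i\bq\cdot\bx_{j+1}}\right)\nonumber\\
\times\,&|\bx_0\dots\bx_j\rangle\otimes|\bx_{j+1}\dots\bx_n\rangle ,
\label{cut}
\end{align}
where the second exponential is absent for $j=n$, and energies and polarizations are unchanged. The first factor is the new leading string. The second, the {\it tail}, is a separate singlet. Up to $1/N_c^2$ corrections, different color orderings are orthogonal and separate singlets do not interact. The tail can therefore be traced out as soon as it is formed, and the density matrix of the leading string satisfies
\begin{align}
\partial_t\rho=-i[H,\rho]+\int d^2q\,\Gamma(\bq)\Big(&{\rm Tr}_{\rm tail}\,B_\bq\rho B_\bq^\dagger\nonumber\\
&-\tfrac12\{B_\bq^\dagger B_\bq,\rho\}\Big).
\label{master}
\end{align}
Here, $H$ is the planar light-cone Hamiltonian of one string. Equation~(\ref{master}) is closed, and holds for any gluon number, formation time and opacity. The operator $B_\bq^\dagger B_\bq$ is diagonal, and a link of length $\br$ is cut at the rate
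\begin{equation}
\gamma(\br)=\int d^2q\,\Gamma(\bq)\,\big|1-e^{i\bq\cdot\br}\big|^2 .
\label{gamma}
\end{equation}

To solve (\ref{master}), we first need the case of one soft gluon of energy $\omega$, at order $a\equiv\alpha_sN_c/2\pi$. Let $\psi(\br)$ be the element of $\rho$ between one gluon and none, and $\rho_1(\br,\br')$ the element between one-gluon states. We normalize them so that the stationary gluon cloud of a free quark is $\phi(\bk)=\bk/\bk^2$. The anticommutator in (\ref{master}) damps both elements, while a scattering on the open end restores them with a phase $e^{i\bq\cdot\br}$ or $e^{i\bq\cdot(\br-\br')}$. The net damping rates are $\gamma(\br)$ for $\psi$ and $\gamma_+$ for $\rho_1$, where
\[
\gamma_\pm\equiv\tfrac12\left[\gamma(\br)+\gamma(\br')\pm\gamma(\br-\br')\right].
\]
With $h=\bk^2/2\omega$ and $\sigma\equiv\rho_1-\psi\psi^\dagger$, this gives
\begin{align}
\partial_t\psi&=-ih(\psi-\phi)-\gamma\,\psi ,\label{psi}\\
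\partial_t\sigma&=-i[h,\sigma]-\gamma_+\,\sigma+\gamma_-\,\psi\psi^\dagger ,\label{sigma}
\end{align}
with $\psi=\sigma=0$ at $t=0$. Since $\gamma_-=\int\Gamma\,(1-e^{i\bq\cdot\br})(1-e^{-i\bq\cdot\br'})$ is a positive kernel, $\sigma\geq0$. Real gluons are excitations above the cloud, so the spectrum of gluons in the leading string is
\begin{equation}
\omega\frac{dI}{d\omega\,d^2k}=\frac a\pi\left[\,|\psi-\phi|^2+\sigma(\bk,\bk)\right]_{t=L}.
\label{spec}
\end{equation}
As a check, expand to first order in $\zeta=2L\int\Gamma$ and drop oscillating phases. With ${\bf K}_0=\phi(\bk)$ and ${\bf K}_1=\phi(\bk-\bq)$, the first term in the bracket changes by $-2\zeta{\bf K}_0^2$. The second is $\frac\zeta2\langle({\bf K}_0-{\bf K}_1)^2+{\bf K}_0^2+{\bf K}_1^2\rangle$. Their sum equals the virtual plus low-mass contributions in Eq.~(8) of Ref.~\cite{BMW1}.

We now specialize to a dense, uniform medium in the harmonic approximation, $\gamma=\qh\,\br^2/4$. Here, $\qh$ is the quenching parameter of a gluon. Equation~(\ref{psi}) is solved by
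\begin{equation}
\psi=\phi(\bk)\big(1-e^{-z\bk^2}\big),\qquad \dot z=\frac{i}{2\omega}-\qh z^2 ,
\label{sol}
\end{equation}
so that $z=z_\infty\tanh(\qh z_\infty t)$ with $z_\infty=(1+i)/(2\sqrt{\qh\omega})$. Hence $|\psi-\phi|^2=e^{-\bk^2/k_m^2}/\bk^2$ at $t=L$, where
\begin{equation}
k_m^2=\sqrt{\qh\omega}\;\frac{\cosh s+\cos s}{\sinh s-\sin s},\qquad s=\frac{L}{t_\omega},
\label{km}
\end{equation}
and $t_\omega\equiv\sqrt{\omega/\qh}$. For $s\ll1$, one has $k_m=\omega\theta_c$ with $\theta_c^2\equiv6/(\qh L^3)$. These gluons are too collinear to be resolved by the medium. For $s\gg1$, one has $k_m^2=\sqrt{\qh\omega}$. These gluons are radiated when the quark leaves the medium and rebuilds its cloud.

The second term in (\ref{spec}) contains no large logarithm:
\begin{equation}
0\leq R\equiv\int d^2k\,\sigma(\bk,\bk)\Big|_{t=L}\leq{\rm const},
\label{R}
\end{equation}
uniformly in $\omega$, $\qh$ and $L$. To prove this, we scale to $\qh=\omega=1$. Since $\gamma_-=\br\cdot\br'/4$, we have $R=\int_0^L dt\,J$ with
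\[
J=\tfrac14\sum_{i,j}\langle f_{ij}|S(L-t)|f_{ij}\rangle ,\qquad f_{ij}=r_i\,\psi_j(t).
\]
The operator $S(\tau)$, with $0\leq S\leq1$, measures the trace that is left after a time $\tau$ under the homogeneous part of (\ref{sigma}). Its Weyl symbol obeys
\[
\partial_\tau S=\bk\cdot\nabla_\br S-\tfrac14\br^2S+\tfrac3{16}\nabla_\bk^2S,\qquad S(0)=1 .
\]
The solution is $S=Ne^{-Q}$, where $\dot N/N=-\frac3{16}\nabla_\bk^2Q$ and the quadratic form $Q$ solves a Hamilton--Jacobi equation,
\[
Q=\min\int_0^\tau dt\left(\tfrac14\bx^2+\tfrac43\ddot\bx^2\right),\quad \bx(0)=\br,\ \ \dot\bx(0)=\bk .
\]
Write $\min_\br Q=m(\tau)\,\bk^2$. The variational form shows that $m$ is positive and non-decreasing, with $m\simeq\tau^3/48$ at small $\tau$. As $\nabla_\bk^2Q\geq4m$, the factor $N\leq1$ decays exponentially at large $\tau$. A Gaussian integration gives $\int d^2k\,d^2k'\,|\langle\bk|S|\bk'\rangle|=\pi N/m$. Differentiating (\ref{sol}) and using ${\rm Re}\,z\geq0$ gives $|f_{ij}(\bk)|\leq3|z|$. Finally, $|\psi(\br)|=|e^{-\br^2/4z}|/r$ and $S\leq1$. We thus have two estimates,
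\begin{equation}
J\leq 9\pi|z(t)|^2\,\frac{N(L-t)}{m(L-t)},\qquad J\leq\frac{\pi|z(t)|^2}{2\,{\rm Re}\,z(t)} ,
\label{est}
\end{equation}
in which $|z|\lesssim\min(t,1)$ and ${\rm Re}\,z\gtrsim\min(t^3,1)$. We use the second for $L-t<\min(1,L/2)$ and the first otherwise. For $L\leq2$, the integrals are bounded by constants times $\int_{L/2}^Ldt/t$ and $\int_0^{L/2}dt\,t^2/L^3$. For $L>2$, they are bounded by constants times $1$ and $\int_1^\infty d\tau\,N/m$. This proves (\ref{R}).

We turn to the full shower, in which gluons with $k>Q_0$ are resolved. We work in the double-logarithmic approximation (DLA): $a\to0$ with $a\ln^2$ fixed, where $\ln$ is any of the large logarithms in the problem. Corrections of order $a\ln$ are dropped. Gluons are then strongly ordered in energy and in angle $\theta=k/\omega$, and constants inside logarithms do not matter. By (\ref{R}), neither does $\sigma$. A single gluon thus belongs to the leading string with the vacuum density $a\,d\ln\omega\,d\ln\theta^2$ for
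\begin{equation}
\theta<\theta_m(\omega)\equiv\max\left[(\qh/\omega^3)^{1/4},\,\theta_c\right],
\label{region}
\end{equation}
and with zero density otherwise. The two entries cross at $\omega_c\equiv(\qh/\theta_c^4)^{1/3}\sim\qh L^2$. We take $Q_T\sim Q_0$ and $Q_0^2/L\lesssim\qh\lesssim Q_0^3$. The resolved part of (\ref{region}) then starts at $\omega_0\equiv Q_0^4/\qh\lesssim\omega_c$ and has $\theta\lesssim1$. We call a gluon {\it primary} if it is radiated by the total charge moving along the quark direction. The solution of (\ref{master}) in the DLA is the following rule:

{\it The leading string is that of a vacuum cascade from which every primary gluon with $\theta>\theta_m(\omega)$ has been deleted, together with its descendants.}

As for vacuum cascades~\cite{DKMT}, we derive this by adding gluons in order of decreasing energy, with the harder partons acting as sources on given trajectories. Assume that the rule holds for all gluons harder than $\omega$. Each of them that ends up in the leading string either lies at $\theta\ll\theta_c$ or is created after $t=L$. Indeed, a primary gluon with $\theta_c\ll\theta\ll\theta_m$ has $|z|\bk^2\ll1$, so by (\ref{sol}) it is absent from the wave function at $t=L$. Its descendants are created later still. There are four points to check.

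(i) {\it Emission from a link.} A link created after $t=L$ never meets the medium. A link created earlier has an opening angle $\theta\ll\theta_c$, and is cut with probability $\int_0^Ldt\,\gamma(\theta t)=\theta^2/2\theta_c^2\ll1$. Its gluons have $\omega\theta^2L\gg1$, hence $\omega\gg\omega_c$ and $k^2\gg\qh L$, so they are not deflected. A link radiates only within its opening angle, so the same holds for the two links into which it splits. All links therefore radiate as in the vacuum. This agrees with the rule, since $\theta_m$ does not decrease when $\omega$ is lowered.

(ii) {\it Emission from the open end.} At angles smaller than the angular size of the hard string, the emission is collinear to its last gluon, and the argument in (i) applies. At larger angles, the hard string acts as a point charge at $\bx_0$. The new gluon then obeys (\ref{psi}) and (\ref{sigma}), and stays in the string in the region (\ref{region}).

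(iii) {\it Harder gluons that are cut off.} These belong to the string for some time and could disturb (ii). For $\omega\ll\omega_c$, both $\psi$ and $\sigma$ relax on the time scale $t_\omega\ll L$, so only a final interval of this length matters. Gluons of energy $\omega'>\omega$ are cut off at the rate $(a/\pi)\int d^2r\,\gamma\,\rho_1(\br,\br)$ per unit $\ln\omega'$. The part of this integral due to $\psi$ equals the second bound in (\ref{est}), and also equals the rate at which $\sigma$ is fed. The time integral of the part due to $\sigma$ cannot exceed this feed plus the initial trace, which is bounded by (\ref{R}). So only $O(a)$ gluons per unit $\ln\omega'$ are cut off during the final interval of length $\min(t_{\omega'},L/2)$. With probability $1-O(a\ln)$, none is cut off at a time that matters for a softer gluon.

For $\omega\gg\omega_c$, a harder gluon at $\theta'\gg\theta_c$ is cut off at $t'\sim(\qh\theta'^2)^{-1/3}\ll L$. A softer gluon at $\theta\ll\theta_c$ is then within $\max(\theta t',\sqrt{t'/\omega})\ll\theta't'$ of the quark. It neither feels the harder gluon nor leaves with it. A softer gluon at $\theta\gg\theta_c$ moves away from the quark as $\theta t$, and is cut off whichever parton emitted it.

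(iv) {\it Feedback on the harder partons.} Equation~(\ref{master}) preserves the trace. Real and virtual emission of the new gluon thus cancel in the distribution of the harder partons, unless the gluon causes an extra cut or recoil. This is the radiative correction to the dipole cross section. In the DLA, it multiplies $\qh$ by a finite function of $a\ln^2$~\cite{LMW,BM,Iancu}, which moves $\ln\theta_m$ only by $O(1)$. We account for energy loss by defining $E$ as the energy with which the quark leaves the medium. The loss is negligible for $E\gg\omega_c$, while for $E\ll\omega_c$ only the last interval $t_E$ of the path matters. This completes the induction.

The cluster distributions follow from the rule. Consider first the target end of the string. A new gluon becomes the last one in the string exactly when the open end emits it. The open end radiates around the direction of the last parton, at all angles between $Q_0/\omega$ and $\theta_m(\omega)$, whatever the harder gluons are. These emissions therefore form a Poisson process in $\ln\omega$. Its softest point is the final color neighbor of the target. The probability that it has no point below $\omega>\omega_0$ is
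\begin{align}
\Delta(\omega)&=\exp\left[-a\int_{\omega_0}^{\omega}\frac{d\omega'}{\omega'}\ln\frac{\omega'^2\theta_m^2(\omega')}{Q_0^2}\right]\nonumber\\
&=\exp\left[-\frac a4\ln^2\frac{\qh\omega}{Q_0^4}-\frac{3a}{4}\Big(\ln\frac{\omega}{\omega_c}\Big)_+^2\right],
\label{Delta}
\end{align}
where $(x)_+\equiv\max(x,0)$. The quark itself is attached to the target if there is no point at all. With $\Lambda\equiv\ln(\qh E/Q_0^4)$ and $u\equiv[\ln(E/\omega_c)]_+$, we obtain
\begin{equation}
\boxed{\,f_t=\Delta(E)=e^{-a(\Lambda^2+3u^2)/4}\,}
\label{ft}
\end{equation}
This fraction is normalized to all showers, whereas the fraction above one half in Ref.~\cite{BMW1} refers to medium-modified single branchings. If the neighbor of the target has energy $\omega$, their cluster has the squared mass $M_T^2\simeq\omega Q_T$. Hence
\begin{equation}
\boxed{\,{\rm Prob}\,(M_T>M)=\Delta(M^2/Q_T)\,}
\label{MT}
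\end{equation}
for $\omega_0Q_T<M^2<EQ_T$. The right hand side does not depend on $E$. The mass $\sqrt{EQ_T}$ found with one gluon is the end point of this distribution, and has the weight (\ref{ft}). In this sense preconfinement extends to the clusters that contain medium partons.

For the cluster that contains the quark, we use the variables $y=\ln(E\theta/Q_0)$ and $\kappa=\ln(\omega\theta/Q_0)$. Primary gluons are Poisson distributed with density $2a\,dy\,d\kappa$. The constraints $k>Q_0$, $\omega<E$ and (\ref{region}) become $0<\kappa<K(y)$, with
\begin{equation}
K(y)=\begin{cases}y,&y<y_*,\\ \frac13(\Lambda-y)_+,&y>y_*,\end{cases}\qquad y_*\equiv\frac{\Lambda+3u}{4}.
\label{K}
\end{equation}
The color neighbor of the quark is the primary gluon with the smallest $y$, or one of its descendants. These descendants share its angle $\theta$ to the quark, and we label them by $w=\ln(\omega\theta/Q_0)<\kappa$. Whichever gluon is currently the neighbor, its link to the quark radiates around it at angles between $Q_0/\omega$ and $\theta$. New neighbors thus appear at the rate $2aw\,dw$, and the softest of them is the final one. It has $w>w_0$ with probability $e^{-aw_0^2}$ for $0<w_0<\kappa$, and $w\leq\kappa$ always. The cluster has $M^2\simeq E\omega\theta^2$, that is $\ln(M^2/Q_0^2)=y+w$. If there is no primary gluon, this logarithm equals $\ell_T\equiv\ln(EQ_T/Q_0^2)$.

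For $\ell<\ell_T$, the probability that $\ln(M^2/Q_0^2)>\ell$ is therefore
\begin{align}
P(\ell)&=f_t+2a\int_0^\infty dy\,\big[K(y)-(\ell-y)_+\big]_+\,G(y)\nonumber\\
&=G(\infty)+\int_0^\infty dy\,\big[-G'(y)\big]_+ ,
\label{Pgen}\\
G(y)&\equiv\exp\Big[-2a\int_0^yK(y')\,dy'-a(\ell-y)_+^2\Big].\nonumber
\end{align}
The value $G(\infty)=e^{-ay_*^2-a(\Lambda-y_*)^2/3}$ reproduces (\ref{ft}). The integral in (\ref{Pgen}) is the total decrease of $G$, which occurs where $y+K(y)>\ell$. In the vacuum, $K=y$, so $G$ has a single maximum at $y=\ell/2$ and $P_{\rm vac}=e^{-a\ell^2/2}$. In the medium, $y+K$ equals $2y$ up to $y_*$. It then restarts from $\ell_*\equiv(\Lambda+u)/2\leq2y_*$ and grows again. For $\ell\leq\ell_*$, the maximum of $G$ is thus still unique and unchanged, and
\begin{equation}
\boxed{\,P(\ell)=P_{\rm vac}(\ell)\quad{\rm for}\quad M<M_*\,}
\label{Plow}
\end{equation}
with
\[
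M_*^2\equiv Q_0^2\,e^{\ell_*}\sim\max\big(\sqrt{\qh E},\,E/L\big).
\]
For $\ell>\ell_*$, the function $G$ decreases on $\ell/2<y<y_*$ if this interval is not empty, and on $y>(3\ell-\Lambda)/2$ if $\ell<\Lambda$. Adding the two contributions gives
\begin{align}
P(\ell)={}&f_t\,e^{a(\Lambda-\ell)_+^2/2}\nonumber\\
&+\Theta(2y_*-\ell)\left[e^{-a\ell^2/2}-e^{-ay_*^2-a(\ell-y_*)^2}\right].
\label{Phigh}
\end{align}
For $\ell>\ell_T$, the weight $f_t$ must be subtracted. Since $K\leq y$, Eq.~(\ref{Pgen}) also shows that $P\geq G(\ell/2)\geq P_{\rm vac}$ for all $\ell<\ell_T$.

In summary, the medium makes the leading cluster heavier, but only by moving clusters that would have had $M>M_*$ in the vacuum. For an eikonal gluon projectile, the two color lines evolve independently, and these results apply to each of them.

We now apply this to hadronization. We compare showers in the medium and in the vacuum at equal $E$, so that the usual energy loss is factored out. The rule deletes only primary gluons with $y>y_*$. The leading cluster is therefore the same in both showers unless there is no primary gluon with $y<y_*$. For any observable $0\leq W\leq1$ of this cluster, and whatever the model of its decay,
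\begin{equation}
\big|\langle W\rangle-\langle W\rangle_{\rm vac}\big|\leq e^{-ay_*^2}=e^{-a(\Lambda+3u)^2/16}.
\label{TV}
\end{equation}

Reference~\cite{BMW1} uses a cluster model~\cite{Webber} in which a cluster with $M>M_{\rm cr}=4$ GeV undergoes an additional decay. The leading daughter keeps a fraction $1-Q_0/M$ of the quark energy. For a spectrum falling as $E^{-n}$, we represent this by the weight $W=(1-Q_0/M)^{n-1}$ for $M>M_{\rm cr}$, and $W=1$ otherwise. Color flow then multiplies the nuclear modification factor by $\langle W\rangle/\langle W\rangle_{\rm vac}$. With $\delta P\equiv P-P_{\rm vac}$ and $\ell_{\rm cr}\equiv\ln(M_{\rm cr}^2/Q_0^2)$, integration by parts gives
\begin{align}
\langle W\rangle-\langle W\rangle_{\rm vac}={}&-\Big[1-\Big(1-\frac{Q_0}{M_{\rm cr}}\Big)^{n-1}\Big]\,\delta P(\ell_{\rm cr})\nonumber\\
&+\int_{\ell_{\rm cr}}^\infty d\ell\,W'(\ell)\,\delta P(\ell).
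\label{W}
\end{align}
The first term is the softening due to additional decays. It operates for $M_*<M_{\rm cr}<\sqrt{EQ_T}$, that is in the window
\begin{equation}
M_{\rm cr}^2/Q_T<E\lesssim\min\left(M_{\rm cr}^4/\qh,\;M_{\rm cr}^2L\right).
\label{window}
\end{equation}
Above this window, it vanishes by (\ref{Plow}). There, $|\delta P|\leq e^{-a\ell_*^2/2}$ and $W'\geq0$, so the second term is at most $(n-1)(Q_0/M_*)\,e^{-a\ell_*^2/2}$ in magnitude. The effect is then Sudakov suppressed, whereas a constant $f_t$ would make it fall only as $E^{-1/2}$.

For orientation, take $a=0.2$, $Q_0=0.6$ GeV, $Q_T=0.76$ GeV, $\qh=1$ GeV$^2$/fm and $L=5$ fm, so that $\omega_c\simeq38$ GeV. Equation~(\ref{ft}) gives $f_t\simeq0.56$, $0.25$ and $0.01$ at $E=20$, $100$ and $1000$ GeV. The median of $M_T$ is about $4.5$ GeV for all $E\gtrsim30$ GeV, while $\sqrt{EQ_T}$ reaches $28$ GeV at $E=1$ TeV. The window (\ref{window}) extends from about $20$ GeV to a few hundred GeV. These values are indicative only, since the logarithms are moderate. In particular, a steep spectrum disfavors emissions with $\omega>E/n$. This single-logarithmic effect is omitted here, and would shift the decline of $f_t$ to higher energies.

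Several ingredients of this calculation are known. The decoherence of a single link and the angle $\theta_c$ come from studies of antennas in matter~\cite{MST1,CI}. The color states of a two-parton system were discussed in Ref.~\cite{AZ}, and a Lindblad equation for one dipole was derived in Ref.~\cite{ABCG}. The amplitude (\ref{sol}) is the oscillator solution of the standard formalism~\cite{BDMPS,Z}, and the radiation from the edge of the medium appears in the color-summed spectrum~\cite{MST2}. The vacuum cascade we use is the dipole cascade of Ref.~\cite{Gustafson}, and the Sudakov damping of its cluster masses goes back to Refs.~\cite{AV,BCM}. Multiple emission in matter has been treated analytically for energy loss and fragmentation~\cite{KW,MT,CIMS,CEM}, but with the final color connections summed over. Some event generators track color flow numerically~\cite{Zapp,LBT}. To our knowledge, the equation (\ref{master}) for a string of arbitrary length and the distributions (\ref{ft}), (\ref{MT}), (\ref{Plow}) and (\ref{Phigh}) are new.

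Equation~(\ref{master}) requires only the medium model and large $N_c$, and (\ref{km}) and (\ref{R}) are exact in the harmonic approximation. The deletion rule is derived by power counting in the DLA, and we have not calculated its $O(a\ln)$ corrections. For $\theta>\theta_c$, the boundary (\ref{region}) relies on the sharp edge of the medium. The steps from the rule to (\ref{MT}) and (\ref{Pgen}), however, hold for any non-increasing $\theta_m(\omega)$. For example, one may admit at these angles only gluons with formation times longer than $L$, as in Ref.~\cite{CIMS}. Then $-\ln f_t=\frac a2[\ln^2(E/LQ_0^2)+u^2]$ and $M_*^2\sim E/L$, and the qualitative conclusions are unchanged. Finally, gluons that have been cut off remain lost to the leading string, in agreement with Ref.~\cite{BMW2}. The bound (\ref{TV}) does not constrain the softer hadrons that they produce, and the effects of color flow at the highest jet energies should be looked for there.

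\end{document}
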